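\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\zb}{\overline{z}}
\newcommand{\io}{\int_\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Coagulation-fragmentation equations with diffusion]
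{Phase transition and uniform moment propagation for
coagulation-fragmentation equations with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Ball-Carr-Penrose phase transition for the discrete
coagulation-fragmentation equations with detailed balance and
size-dependent diffusion, in any space dimension. Below the critical
mass we obtain uniform-in-time bounds for moments, the optimal
algebraic decay exponent of the free energy, and exponential
convergence to equilibrium for rapidly decaying data. The results hold
for all weak solutions with bounded initial density. They cover the
Becker-D\"oring model with diffusion and Smoluchowski's Brownian kernel
with Stokes-Einstein diffusion. The proof uses a weighted free energy
whose weights contain the Newtonian potential of the density.
\end{abstract}

\maketitle
\tableofcontents

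\section{Introduction}
\label{sec:intro}

The subject of this paper is the system of discrete
coagulation-fragmentation equations with diffusion
\begin{subequations}\label{eq:CF}
\begin{align}
\partial_t c_i-d_i\Delta c_i
&=R_i:=\frac12\sum_{j=1}^{i-1}W_{i-j,j}-\sum_{j=1}^\infty W_{i,j}
&&\text{in }(0,\infty)\times\Omega,\quad i\in\N,\\
\nabla c_i\cdot\bm n&=0
&&\text{on }(0,\infty)\times\partial\Omega,
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:W}
W_{i,j}:=a_{i,j}\,c_ic_j-b_{i,j}\,c_{i+j},\qquad i,j\in\N .
\end{equation}
Here $\Omega\subset\R^n$, $n\geq1$, is a smooth, bounded and connected
open set with outer normal $\bm n$, rescaled so that $|\Omega|=1$. The
function $c_i(t,x)\geq0$ is the concentration of clusters made of $i$
particles, and $d_i>0$ is their diffusion coefficient. The symmetric,
non-negative coefficients $a_{i,j}$ and $b_{i,j}$ are the rate
constants of the reactions
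\[
\{i\}+\{j\}\underset{b_{i,j}}{\overset{a_{i,j}}{\rightleftharpoons}}\{i+j\}.
\]
If only the reactions with $\min\{i,j\}=1$ are kept, \eqref{eq:CF} is
the Becker-D\"oring model with diffusion. We denote the \emph{density}
and the \emph{mass} of a solution $\bm c=(c_i)_{i\geq1}$ by
\[
\rho(t,x):=\sum_{i=1}^\infty ic_i(t,x),\qquad \varrho:=\io\rho(0,x)\,dx .
\]

These equations are meant to describe a first order phase transition.
Up to a critical mass a solution should relax to the equilibrium with
the same mass, and beyond it the excess should condense into ever
larger clusters. We prove that this is so, and in the subcritical case
we estimate the speed of relaxation. We begin by recalling what is
known.

\subsection{A short account of the long-time behaviour}

We always assume \emph{detailed balance}: there are numbers $Q_i>0$,
with $Q_1=1$, and $z_s\in(0,\infty)$ such that
\begin{equation}\label{eq:DB}
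a_{i,j}Q_iQ_j=b_{i,j}Q_{i+j},\qquad
\lim_{i\to\infty}\frac{Q_{i+1}}{Q_i}=\frac1{z_s}.
\end{equation}
The sequences $(Q_iz^i)_{i\geq1}$ are then equilibria, and the
\emph{critical mass} is $\varrho_s:=\sum_iiQ_iz_s^i\in(0,\infty]$. For
$0<\varrho\leq\varrho_s$ we let $\zb\in(0,z_s]$ be the solution of
$\sum_iiQ_i\zb^{\,i}=\varrho$ and write $\Q_i:=Q_i\zb^{\,i}$. The
\emph{relative free energy}
\begin{equation}\label{eq:H}
H(\bm c(t)|\bm\Q):=\io\sum_{i=1}^\infty
\Big(c_i\log\frac{c_i}{\Q_i}-c_i+\Q_i\Big)dx
\end{equation}
is formally non-increasing.

For the space homogeneous Becker-D\"oring equations, Ball, Carr and
Penrose \cite{BCP86,BC88} showed that solutions converge strongly to
$\bm\Q$ if $\varrho\leq\varrho_s$, and weakly to the critical
equilibrium otherwise. Subcritical rates of convergence were found in
\cite{JN03,CL13,MP16,CEL17}. The algebraic rate of \cite{CEL17} needs
bounds on moments which are uniform in time, and these were proved by
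Ca\~nizo, Einav and Lods \cite{CEL19}, whose paper is our starting
point.

Less is known when all reactions are allowed, even without the space
variable. The phase transition was obtained in \cite{CdC94,Can07}. The
rate in \cite{Can07}, which concerns kernels of the size of
$i^\gamma+j^\gamma$, is $(\log t)^{-1/2}$, and the lack of uniform
moment bounds is singled out in \cite[Section~5]{CEL17} as a main
obstacle to better results. Exponential convergence is known for the
continuous model with constant coefficients \cite{AB79}. For particular
classes of coefficients without detailed balance we refer to
\cite{FM04,BT26}.

With diffusion, global weak solutions were constructed in
\cite{Wrz97,LM02a}. Their moments and the conservation of mass are
studied in \cite{HR07,Rez10,CDF10,Bou26}, among other works. The free
energy was used in \cite{CP98,LW98,LM02b} to prove convergence to
equilibria in a weak sense. Exponential convergence was shown in
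\cite{CaDF08} for the model of \cite{AB79}, which has no phase
transition, when $n=1$ or the diffusion is independent of size. When
$z_s<\infty$ and the diffusion depends on size, it has remained open,
as far as we know, whether a subcritical solution can lose mass as
$t\to\infty$. This is so even for the Becker-D\"oring model.

\subsection{Main results}

We assume that there are $A\geq1$, $m\geq1$ and $0\leq\gamma<1$ such
that, for all $i,j\geq1$,
\begin{gather}
A^{-1}i^{-m}\leq d_i\leq A,\label{eq:d}\\
a_{i,j}\leq A\,(i^\gamma+j^\gamma)(d_i+d_j),\qquad
a_{i,1}\geq A^{-1}i^\gamma,\label{eq:a}\\
b_{i,j}\leq A\,a_{i,j},\qquad
\sum_{l\leq i/2}l\,b_{i-l,l}\leq A\,i^\gamma.\label{eq:b}
\end{gather}
We also assume that, for some $J\in\N\cup\{\infty\}$,
\begin{equation}\label{eq:reg}
\begin{gathered}
a_{i,j}>0\quad\text{if and only if}\quad\min\{i,j\}\leq J,\\
\Big(\frac il\Big)^m\leq\frac{a_{l,j}}{a_{i,j}}\leq\Big(\frac li\Big)^m
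\qquad\text{whenever } j\leq J\text{ and } i\leq l .
\end{gathered}
\end{equation}
The upper bound in \eqref{eq:a} has the form of Smoluchowski's
collision rate for diffusing spheres of radii $i^\gamma$ and
$j^\gamma$. The second condition in \eqref{eq:b} is a weak
fragmentation assumption, in the spirit of \cite{CdC94,Can07}. The
diffusion coefficients need not be monotone and may tend to zero. The
following models are included.
\begin{enumerate}[(a)]
\item The Becker-D\"oring model ($J=1$) with any $d_i$ as in
\eqref{eq:d} and the usual coefficients, such as $a_i=i^\gamma$,
$b_i=a_i(z_s+qi^{\beta-1})$ with $q>0$, $0<\beta<1$. Here
$a_{i,1}=a_i$ and $b_{i,1}=b_{i+1}$, with an additional factor $2$ when
$i=1$.
\item Brownian coagulation with Stokes-Einstein diffusion,
\[
d_i=i^{-1/3},\qquad a_{i,j}=(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3}).
\]
\item The kernels $a_{i,j}=i^\gamma+j^\gamma$, with $d_i$ between two
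positive constants, or without the space variable.
\end{enumerate}
In (b) and (c) one can take $Q_i=z_s^{1-i}\exp(-q(i^\beta-1))$ and
define $b_{i,j}$ by \eqref{eq:DB}. Indeed, then
$b_{i,j}\leq Ca_{i,j}\exp(-q(1-\beta)j^\beta)$ for $j\leq i$, which
gives \eqref{eq:b}.

The initial datum $\bm c^0$ is only required to satisfy
\begin{equation}\label{eq:c0}
c_i^0\geq0,\qquad \rho(0,\cdot)\in L^\infty(\Omega),\qquad\varrho>0 .
\end{equation}
By a \emph{weak solution} we mean a sequence of non-negative functions
$c_i\in C([0,\infty);L^1(\Omega))$ such that $\io\rho(t)\leq\varrho$
for all $t$, the sum $\sum_ja_{i,j}c_ic_j$ is integrable on
$(0,T)\times\Omega$ for all $i$ and $T$, and
\begin{equation}\label{eq:duhamel}
c_i(t)=e^{td_i\Delta}c_i^0+\int_0^te^{(t-s)d_i\Delta}R_i(s)\,ds ,
\end{equation}
where $\Delta$ is the Neumann Laplacian in $L^1(\Omega)$. Lauren\c cot
and Mischler \cite{LM02a} proved that a weak solution exists for every
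non-negative datum of finite mass, provided that $d_i>0$ and
$a_{i,j}+b_{i,j}=o(j)$ as $j\to\infty$, for each $i$. This is the case
here. Our results apply to every weak solution.

\begin{thm}[\textit{\textbf{Phase transition}}]\label{thm:phase}
Assume \eqref{eq:DB} and \eqref{eq:d}--\eqref{eq:c0}, and let $\bm c$
be a weak solution of \eqref{eq:CF}. Then $\io\rho(t)=\varrho$ for all
$t\geq0$, and:
\begin{enumerate}[(i)]
\item If $\varrho\leq\varrho_s$, then
$\displaystyle\lim_{t\to\infty}\sum_{i=1}^\infty i\,\|c_i(t)-\Q_i\|_{L^1(\Omega)}=0$.
\item If $\varrho>\varrho_s$, then $c_i(t)\to Q_iz_s^i$ in
$L^1(\Omega)$ for every $i$. Thus exactly the mass $\varrho-\varrho_s$
escapes to infinite size.
\end{enumerate}
\end{thm}

Below the critical mass, every algebraic moment which is initially
finite stays bounded, and it gives a rate of convergence:

\begin{thm}[\textit{\textbf{Uniform moments and algebraic convergence}}]
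\label{thm:moments}
In the setting of Theorem \ref{thm:phase}, let $\varrho<\varrho_s$ and
let $k>1$ be such that $\io\sum_ii^kc_i^0<\infty$. There is $C>0$ such
that, for all $t\geq0$,
\[
\io\sum_{i=1}^\infty i^kc_i(t,x)\,dx\leq C,\qquad
H(\bm c(t)|\bm\Q)\leq C\,(1+t)^{-\frac{k-1}{1-\gamma}} .
\]
\end{thm}

The exponent is the one found in \cite{CEL17} for the homogeneous
Becker-D\"oring equations, and it cannot be increased (Remark
\ref{rem:optimal}). For data with faster decay the convergence is
uniform in space:

\begin{thm}[\textit{\textbf{Stretched exponential tails and exponential convergence}}]
\label{thm:exp}
In the setting of Theorem \ref{thm:phase}, let $\varrho<\varrho_s$ and
suppose that $c_i^0\leq B\exp(-\alpha i^\mu)$ in $\Omega$ for all $i$,
with $B,\alpha>0$ and $0<\mu\leq1-\gamma$. There are $C,\lambda>0$ such
that
\[
\|c_i(t)-\Q_i\|_{L^\infty(\Omega)}\leq
C\exp\Big(-\lambda i^\mu-\lambda t^{\frac{\mu}{1-\gamma}}\Big)
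\qquad\text{for all } t\geq0,\ i\geq1 .
\]
In particular, the convergence is exponential in time if
$\mu=1-\gamma$.
\end{thm}

To our knowledge, for $J=\infty$ Theorems \ref{thm:moments} and
\ref{thm:exp} are new already for space homogeneous solutions, where
they replace logarithmic rates. In three respects they give less than
\cite{CEL19} does for the homogeneous Becker-D\"oring equations. Our
constants depend on the solution through a waiting time that we do not
estimate, the case $\gamma=1$ is not treated, and $\lambda$ may be
smaller than $\alpha$.

\subsection{Method of proof}

The maximum principle of \cite{CEL19} rests on a bound
$c_1\leq\omega<z_s$ for large times, which forces large clusters to
evaporate. With diffusion, the free energy only gives convergence of
$c_1$ in $L^1(\Omega)$. Large clusters are almost immobile, so they
might gather in a small set, keep the vapour saturated there, and go on
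growing.

We control this effect with the potential $U\geq0$ given by
$-\Delta U=\rho-\varrho$. It satisfies
\begin{equation}\label{eq:key-intro}
(\partial_t+d_i\Delta)U=-\sum_{j=1}^\infty j\,(d_i+d_j)\Big(c_j-\io c_j\Big).
\end{equation}
By \eqref{eq:a}, the sum has the same form as the additional speed at
which $i^{1-\gamma}$ grows for a cluster of size $i$ in a crowded
region. A cluster can therefore gain size from the inhomogeneity only
by losing potential. Pairing moments with a Newtonian potential is an
idea of Hammond and Rezakhanlou \cite{HR07} (see also \cite{Rez10}). It
is closely related to the duality estimate of Pierre and Schmitt
\cite{PS97}, which was applied to \eqref{eq:CF} in \cite{CDF10}. For
Theorem \ref{thm:phase} we use the duality estimate in the long-time
average, with its exact constant, to show that no mass remains where
the vapour is nearly saturated. Elsewhere we adapt an idea of Ca\~nizo
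\cite{Can07}, who played the dissipation of free energy against the at
most linear growth of the moment of order $2-\gamma$.

For Theorems \ref{thm:moments} and \ref{thm:exp} we estimate moments
and free energy together, through the functional
\[
\io\sum_{i=1}^\infty
\Big(\Phi(i^{1-\gamma}+\nu t)+\kappa\,U\,\Phi'(i^{1-\gamma}+\nu t)\Big)
\Big(c_i\log\frac{c_i}{\Q_i}-c_i+\Q_i\Big)dx .
\]
A bound on this quantity gives a uniform moment, because $\Phi$ grows
with $i$, and a rate, because $\Phi$ grows with $t$. The bound follows
from an inequality of Povzner type for the free energy (Lemma
\ref{lem:povzner}), whose nonlinear terms are compensated by
\eqref{eq:key-intro}. No spectral analysis or logarithmic Sobolev
inequality is needed.

\subsection{Organization of the paper}

Section \ref{sec:potential} introduces the potential and gives the
estimates that hold on bounded time intervals. Section
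\ref{sec:entropy} develops the weighted free energy. Theorem
\ref{thm:phase} is proved in Section \ref{sec:phase}, and Theorems
\ref{thm:moments} and \ref{thm:exp} in Section \ref{sec:moments}.

\section{The potential and a priori bounds}
\label{sec:potential}

From now on $\bm c$ is a weak solution as in Theorem \ref{thm:phase}.
Constants $C$ may depend on $\Omega$, the coefficients and the
solution, but not on $t,x,i,j$ unless this is indicated. We write
$\|\cdot\|_\sigma$ for the norm of $L^\sigma(\Omega)$ and
$\av f:=\io f$. We set
\[
r_i:=i^{1-\gamma},\qquad P:=\sum_jjd_jc_j,\qquad
\Pi_i:=\sum_jj(d_i+d_j)c_j=P+d_i\rho ,
\]
so that $\sum_iic_i\Pi_i=2\rho P$. By concavity and \eqref{eq:a},
\begin{equation}\label{eq:elem}
r_{i+j}-r_i\leq ji^{-\gamma},\quad r_{i+j}-r_j\leq r_i,\quad
a_{i,j}\leq2Ai^\gamma(d_i+d_j)\qquad\text{for }j\leq i .
\end{equation}
By \eqref{eq:DB} and \eqref{eq:reg},
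\begin{equation}\label{eq:ratio}
\lim_{i\to\infty}\frac{b_{i-j,j}}{a_{i,j}}=Q_jz_s^j
\qquad\text{for each }j\leq J .
\end{equation}
The gain part of $R_i$ is
\begin{equation}\label{eq:gain}
R_i^+:=\frac12\sum_{j<i}a_{i-j,j}c_{i-j}c_j+\sum_{k>i}b_{k-i,i}c_k
\leq Ci\sum_{j\leq i/2}c_jc_{i-j}+C\sum_{k>i}kc_k .
\end{equation}
Finally, for every sequence $(\phi_i)_{i\geq1}$ and every $N$,
\begin{equation}\label{eq:truncated}
\sum_{i\leq N}\phi_iR_i=\frac12\sum_{i+j\leq N}W_{i,j}(\phi_{i+j}-\phi_i-\phi_j)
-\sum_{i\leq N<i+j}\phi_iW_{i,j}.
\end{equation}

We need some standard facts on the heat equation. If $F$ is convex and
$C^2$ with bounded derivative, and $\psi\geq0$ is smooth and satisfies
the Neumann condition, then
\begin{multline}\label{eq:chain}
\Big[\io\psi F(c_i)\Big]_{t_0}^{t_1}
+d_i\int_{t_0}^{t_1}\!\!\io\psi F''(c_i)|\nabla c_i|^2\\
\leq\int_{t_0}^{t_1}\!\!\io\Big(F(c_i)(\partial_t+d_i\Delta)\psi+\psi F'(c_i)R_i\Big),
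\end{multline}
with equality if $F$ is linear. This is seen by approximating
$c_i(t_0)$ and $R_i$ in $L^1$ by smooth functions. Without the gradient
term, \eqref{eq:chain} extends to $F(c)=(\pm(c-q))_+$ for $q\in\R$
(Kato's inequality). We call \emph{test function} any bounded
$\psi\geq0$ in $W^{1,1}(t_0,t_1;L^1(\Omega))\cap L^1(t_0,t_1;D(\Delta))$.
When $c_i$ is bounded, \eqref{eq:chain} holds for all test functions,
as one sees by using $e^{\varepsilon\Delta}\psi$ and letting
$\varepsilon\to0$.

The norm of $e^{\tau\Delta}$ from $L^\sigma$ to $L^{\sigma'}$,
$\sigma\leq\sigma'$, is at most
$C(1+\tau^{-\frac n2(1/\sigma-1/\sigma')})$. Duhamel's formula on
$[(t-1)_+,t]$ therefore gives
\begin{equation}\label{eq:smooth1}
\|c_i(t)\|_{\sigma'}\leq\|c_i^0\|_\infty
+Ci^m\sup_{s\leq t}\big(\|c_i(s)\|_\sigma+\|R_i^+(s)\|_\sigma\big)
\quad\text{if }0\leq\frac1\sigma-\frac1{\sigma'}\leq\frac1n .
\end{equation}
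If $v=(\pm(c_i-q))_+$ and $\pm R_i\leq K$ on $\{v>0\}$ for a constant
$K\geq0$, Kato's inequality gives
$v(t)\leq e^{\tau d_i\Delta}v(t-\tau)+K\tau$, and so
\begin{equation}\label{eq:smooth2}
\|v(t)\|_\infty\leq C(i^m/\tau)^{n/2}\|v(t-\tau)\|_1+K\tau
\qquad\text{for }0<\tau\leq1\leq t .
\end{equation}

Our first lemma uses an induction on the size as in \cite{Wrz97},
together with a monotonicity of the kernel of the kind used in
\cite{LM02b}.

\begin{lem}\label{lem:Linfty}
There is $M\geq1$ such that $\|c_i(t)\|_\infty\leq Ci^M$ for all $i$
and $t$. In particular, $|R_i|\leq C_i\,\rho$.
\end{lem}

\begin{proof}
Let $B_0:=\max\{\|\rho(0)\|_\infty,2^mA\}$. We show by induction that
$c_i\leq B_0i^m$ for $i\leq J$. We have
\[
R_i\leq\sum_{j\leq i/2}(a_{i-j,j}c_{i-j}-a_{i,j}c_i)\,c_j
+\sum_{k>i}(b_{k-i,i}-a_{k,i}c_i)\,c_k .
\]
The induction hypothesis and \eqref{eq:reg} give
$a_{i-j,j}c_{i-j}\leq B_0i^ma_{i,j}$. By \eqref{eq:b} and
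\eqref{eq:reg}, $b_{k-i,i}\leq A(2i)^ma_{k,i}$. Hence $R_i\leq0$ where
$c_i>B_0i^m$, and Kato's inequality with $\psi=1$ shows that
$(c_i-B_0i^m)_+=0$.

If $J<\infty$ and $i>J$, it follows that
$R_i^+\leq Ci\sum_{|l-i|\leq J}c_l$. By \eqref{eq:smooth1}, if
$\sup_t\|c_i(t)\|_\sigma$ grows at most polynomially in $i$, so does
$\sup_t\|c_i(t)\|_{\sigma'}$. Starting from $\sigma=1$ we reach
$\sigma'=\infty$ in $n$ steps.
\end{proof}

\begin{dfn}[\textit{\textbf{Potential}}]
For $f\in L^1(\Omega)$ let
\[
\G f:=C_\Omega\av f+\int_0^\infty\big(e^{\tau\Delta}f-\av f\big)\,d\tau ,
\]
where $C_\Omega$ is so large that $\G f\geq0$ whenever $f\geq0$. The
\emph{potential} of the solution is $U(t):=\G\rho(t)$.
\end{dfn}

Such a constant exists because $e^{\tau\Delta}$ is positive and
$\|e^{\tau\Delta}f-\av f\|_\infty\leq Ce^{-\tau/C}\|f\|_1$ for
$\tau\geq1$. The operator $\G$ is symmetric, it is bounded on $L^1$ and
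on $L^\infty$, and $-\Delta\G f=f-\av f$.

\begin{lem}\label{lem:potential}
We have $\av{\rho(t)}=\varrho$ for all $t$. For every $T>0$,
\begin{equation}\label{eq:duality}
\int_0^T\av{\rho P}\,dt\leq\frac12\av{\rho(0)U(0)}+\varrho\int_0^T\av P\,dt\leq C(1+T).
\end{equation}
Moreover, $U$ is a test function on $[0,T]$, and
\begin{equation}\label{eq:key}
\partial_tU=\av P-P,\qquad(\partial_t+d_i\Delta)U=\av{\Pi_i}-\Pi_i .
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_N$ and $P_N$ be the sums defining $\rho$ and $P$, restricted
to sizes at most $N$, and let $U_N:=\G\rho_N$. By \eqref{eq:truncated},
$\sum_{i\leq N}iR_i=F_N-K_N$, where
\[
F_N:=\sum_{i\leq N<i+j}ib_{i,j}c_{i+j},\qquad
K_N:=\sum_{i\leq N<i+j}ia_{i,j}c_ic_j .
\]
Note that $i\sum_{N=i}^{i+j-1}N^{-1}\leq\min\{i,j\}(1+\log(i+j))$.
Since $\gamma<1$, \eqref{eq:a} and \eqref{eq:b} yield
\begin{equation}\label{eq:flux}
\sum_N\frac{K_N}N\leq C\rho P,\qquad
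\sum_N\frac1N\sum_{i\leq N<i+j}\psi_i\,ib_{i,j}c_{i+j}\leq C\sum_kk\psi_kc_k
\end{equation}
for any non-negative, non-decreasing sequence $(\psi_i)$. As
$\sum1/N=\infty$, the choice $\psi_i=1$ shows that $F_N\to0$ in
$L^1((0,T)\times\Omega)$ along a subsequence.

Applying $\G$ to \eqref{eq:duhamel} we see that $U_N$ is a test
function, with
\begin{equation}\label{eq:UN}
\partial_tU_N=\av{P_N}-P_N+\G(F_N-K_N)\leq A\varrho+\G F_N .
\end{equation}
In the limit along the subsequence, $0\leq U(t)\leq U(0)+A\varrho t$.
So $U$ is bounded on $[0,T]\times\Omega$. Now test the equation for
$c_i$ with $iU_N$ and sum over $i\leq N$. By \eqref{eq:UN} and the
symmetry of $\G$,
\begin{multline*}
\frac12\Big[\av{\rho_NU_N}\Big]_0^T
+\int_0^T\big(\av{\rho_NP_N}-\av{\rho_N}\av{P_N}\big)dt\\
=\int_0^T\av{U_N(F_N-K_N)}\,dt\leq\int_0^T\av{UF_N}\,dt .
\end{multline*}
Monotone convergence gives \eqref{eq:duality}. Returning to
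\eqref{eq:flux}, we find a subsequence along which
\begin{equation}\label{eq:noflux}
F_N+K_N\to0\qquad\text{in }L^1((0,T)\times\Omega).
\end{equation}
This implies the conservation of mass, and allows us to pass to the
limit in the identity in \eqref{eq:UN}. Since $\Delta U=\varrho-\rho$,
we obtain \eqref{eq:key}.
\end{proof}

We can now justify the weak form of the equations. Let $g_i$ be
uniformly bounded test functions on $[0,T]$ and put
\[
\Gamma_{i,j}:=i(g_{i+j}-g_i)+j(g_{i+j}-g_j).
\]
Suppose that $|(\partial_t+d_i\Delta)g_i|\leq C(1+\Pi_i)$, and that
$|\Gamma_{i,j}|\leq Cjr_i$ for $j\leq i$. Then \eqref{eq:truncated} and
\eqref{eq:noflux} give, for $t\leq T$,
\begin{equation}\label{eq:weak}
\Big[\io\sum_iig_ic_i\Big]_0^t=\int_0^t\!\!\io\Big(\sum_iic_i(\partial_t+d_i\Delta)g_i
+\frac12\sum_{i,j}W_{i,j}\Gamma_{i,j}\Big).
\end{equation}
Indeed, by \eqref{eq:b} and \eqref{eq:elem} the series on the right are
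dominated by $C\rho(1+P)$, which is integrable. The second part of the
next lemma is a variant of the moment bounds of \cite{HR07,Rez10}.

\begin{lem}\label{lem:short-time}
\begin{enumerate}[(i)]
\item For all $L>0$ and $t\geq0$, with $C$ independent of $L$,
\[
\io\sum_ii\min\{r_i,L\}c_i(t)\leq\io\sum_ii\min\{r_i,L\}c_i^0+C(1+t).
\]
\item If $p>0$ and $\io\sum_iir_i^pc_i^0<\infty$, then for every $T>0$
\[
\sup_{t\leq T}\io\sum_iir_i^pc_i(t)+\int_0^T\!\!\io\sum_iir_i^{p-1}c_i\Pi_i<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $g_i=\min\{r_i,L\}$ we have $0\leq\Gamma_{i,j}\leq2jr_i$ when
$j\leq i$. The integrand in \eqref{eq:weak} is then at most $C\rho P$,
and (i) follows from \eqref{eq:duality}.

For (ii), let $\kappa>0$ be chosen below and take $s\geq1$ with
$\kappa U\leq s$ on $[0,T]\times\Omega$. For $y\geq s$ put
\[
\xi(y):=\frac{\min\{y,L\}^p}{y},\qquad g(y):=(y+\kappa U)\,\xi(y),
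\]
and let $\xi_i,g_i$ be the values at $y=r_i+s$. We have
$0\leq g\leq2\min\{y,L\}^p$ and $|g'|\leq(2p+1)\xi$. Moreover, $\xi$
changes by a factor at most $3^{p+1}$ when $y$ changes by a factor at
most $3$. Let $j\leq i$, and denote by $C_p$ constants that depend only
on $p$. We get $|g_{i+j}-g_i|\leq C_p\xi_iji^{-\gamma}$. We also get
$|g_{i+j}-g_j|\leq C_p\xi_ir_i$, from the bound on $g'$ if $r_i\leq s$
and from the bound on $g$ if $r_i>s$. Thus
$|\Gamma_{i,j}|\leq C_p\xi_ijr_i$, and by \eqref{eq:elem} and
\eqref{eq:b}
\[
\frac12\sum_{i,j}W_{i,j}\Gamma_{i,j}\leq AC_p\sum_ii\xi_ic_i(\Pi_i+1).
\]
Choose $\kappa:=AC_p+1$ with this last constant. By \eqref{eq:key},
$(\partial_t+d_i\Delta)g_i\leq\kappa\xi_i(2A\varrho-\Pi_i)$. Since
$\xi_i\leq g_i$, the quantity $Y:=\io\sum_iig_ic_i$ satisfies
\[
Y(t)+\int_0^t\!\!\io\sum_ii\xi_ic_i\Pi_i\leq Y(0)+C\int_0^tY,
\]
with $C$ independent of $L$. We apply Gronwall's lemma and let
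$L\to\infty$.
\end{proof}

\section{Weighted free energy and a Povzner inequality}
\label{sec:entropy}

Fix $\zeta\in(0,z_s)$ and the reference equilibrium
$q_i:=Q_i\zeta^i$. \emph{When $\varrho<\varrho_s$ we always take
$\zeta=\zb$}, so that $q_i=\Q_i$. By \eqref{eq:DB} there is
$\delta\in(0,1]$ such that $e^{-Ci}\leq q_i\leq Ce^{-4\delta i}$. With
$\varphi(u):=u\log u-u+1$, we set
\[
u_i:=\frac{c_i}{q_i},\qquad h_i:=|c_i-q_i|,\qquad
\eta_i:=q_i\varphi(u_i),\qquad H(t):=\io\sum_i\eta_i .
\]
For subcritical solutions $H$ is the relative free energy \eqref{eq:H}.

\begin{lem}\label{lem:compare}
For all $i\geq1$,
\[
\eta_i\leq Cih_i,\qquad
ih_i\leq C\big(\eta_i+e^{-\delta i}\sqrt{\eta_i}\big),\qquad
ic_i\leq C\big(\eta_i+e^{-2\delta i}\big).
\]
In particular $H$ is bounded, and $ih_i\leq Ci^M\sqrt{\eta_i}$.
\end{lem}

\begin{proof}
We have $\varphi(u)\leq|u-1|\max\{1,\log u\}$, and $\log u_i\leq Ci$ by
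Lemma \ref{lem:Linfty}. This gives the first inequality. If
$\log u_i\geq1+\delta i$, then $\eta_i\geq\delta ic_i\geq\delta ih_i$.
Otherwise $c_i\leq Ce^{-3\delta i}$, and
$\varphi(u)\geq(\sqrt u-1)^2$ gives
$ih_i\leq i(\sqrt{c_i}+\sqrt{q_i})\sqrt{\eta_i}\leq Ce^{-\delta i}\sqrt{\eta_i}$.
This proves the second inequality, which implies the third. For the
last assertion, use $\eta_i\leq Ci^{M+1}$ in the second inequality.
\end{proof}

For weights $(\psi_i)_{i\geq1}$ we define
\begin{gather*}
\T_{i,j}:=W_{i,j}\big(\psi_{i+j}\log u_{i+j}-\psi_i\log u_i-\psi_j\log u_j\big),\\
D_{i,j}:=W_{i,j}\log\frac{a_{i,j}c_ic_j}{b_{i,j}c_{i+j}}\geq0,\qquad
D(t):=\io\Big(d_1\frac{|\nabla c_1|^2}{c_1}+\frac12\sum_{i,j}D_{i,j}\Big),
\end{gather*}
with $D_{i,j}:=0$ if $a_{i,j}=0$. The next proof shows that at almost
every $(t,x)$ either all the $c_i$ are positive or all of them vanish.
In the second case $\T_{i,j}$, $D_{i,j}$ and $|\nabla c_1|^2/c_1$ are
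defined to be zero.

\begin{lem}\label{lem:balance}
Let $\psi_1\leq\psi_2\leq\cdots$ be test functions on $[t_0,t_1]$ such
that $\psi_i\leq Ce^{\delta i}$ and $\sum_ii\psi_ic_i$ is integrable on
$(t_0,t_1)\times\Omega$. Then, along a sequence $N\to\infty$,
\begin{multline*}
\Big[\io\sum_{i\leq N}\psi_i\eta_i\Big]_{t_0}^{t_1}
+d_1\int_{t_0}^{t_1}\!\!\io\psi_1\frac{|\nabla c_1|^2}{c_1}\\
\leq\int_{t_0}^{t_1}\!\!\io\Big(\sum_{i\leq N}\eta_i(\partial_t+d_i\Delta)\psi_i
+\frac12\sum_{i+j\leq N}\T_{i,j}\Big)+o(1).
\end{multline*}
\end{lem}

\begin{proof}
Since $c_i$ is bounded, we may use \eqref{eq:chain} with
$F(c)=q_i\varphi(c/q_i+\varepsilon)$. Let $\varepsilon\to0$. The loss
part of $R_i$ is at most $C_ic_i(1+\rho)$, so its product with
$\log(u_i+\varepsilon)$ converges in $L^1$. The gradient term and
$R_i^+\log(u_i+\varepsilon)$ converge monotonically. Thus
\eqref{eq:chain} holds with $F(c_i)=\eta_i$ and $F'(c_i)=\log u_i$.

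The case $\psi=1$ shows that $R_i^+\log u_i$ is integrable, so that
$R_i^+=0$ almost everywhere on $\{c_i=0\}$. For $i\geq2$ we have
$R_1^+\geq b_{i-1,1}c_i$ and $R_i^+\geq\frac12a_{i-1,1}c_{i-1}c_1$. This
proves the alternative stated before the lemma.

We now sum over $i\leq N$ and use \eqref{eq:truncated} with
$\phi_i=\psi_i\log u_i$. Since $\log u_i\leq Ci$ and $-u\log u\leq1$,
the boundary term satisfies
\[
-\sum_{i\leq N<i+j}\psi_iW_{i,j}\log u_i\leq
C\sum_{i\leq N<i+j}\psi_i\,ib_{i,j}c_{i+j}+\sum_{i+j>N}\psi_iq_ia_{i,j}c_j .
\]
By \eqref{eq:flux}, the first sum tends to zero in $L^1$ along a
subsequence. The second one is the tail of a series dominated by
$C\rho$.
\end{proof}

For $\psi_i=1$ we have $\T_{i,j}=-D_{i,j}$. Hence every weak solution
satisfies the $H$-theorem:

\begin{cor}\label{cor:H}
For $0\leq t_0\leq t_1$ we have $H(t_1)+\int_{t_0}^{t_1}D\,dt\leq H(t_0)$.
In particular $\int_0^\infty D\,dt<\infty$.
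\end{cor}

The dissipation controls any finite number of sizes, in the following
sense.

\begin{lem}\label{lem:coercive}
Let $z(t):=\av{c_1(t)}$. For almost every $t$:
\begin{enumerate}[(i)]
\item $\|c_i-Q_iz(t)^i\|_2^2\leq C_iD$ for every $i$.
\item If $\varrho<\varrho_s$, then for all $N\geq1$ and $\varepsilon>0$
\[
\sum_{i\leq N}\av{\eta_i}\leq C_{N,\varepsilon}\,(D+H^2)
+\varepsilon\sum_ie^{-\delta i}\av{\eta_i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each $c_i$ is bounded, and $(X-Y)\log(X/Y)\geq(X-Y)^2/\max\{X,Y\}$.
Hence $\|\nabla c_1\|_2^2\leq CD$ and $\|W_{i,1}\|_2^2\leq C_iD$. For
$i=1$, (i) is Poincar\'e's inequality. The general case follows by
induction from
\[
\frac{c_{i+1}}{Q_{i+1}}=c_1\frac{c_i}{Q_i}-\frac{W_{i,1}}{a_{i,1}Q_i}.
\]
For (ii) we use that $\bm c(t)$ and $\bm\Q$ have the same mass. By (i),
Lemma \ref{lem:compare} and the Cauchy-Schwarz inequality, for every
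$L\geq1$
\begin{align*}
|z(t)-\zb|&\leq\Big|\sum_{i\leq L}iQ_i\big(z(t)^i-\zb^{\,i}\big)\Big|
\leq C_L\sqrt D+\sum_{i>L}i\av{h_i}\\
&\leq C_L\sqrt D+CH+Ce^{-\delta L/2}\Big(\sum_ie^{-\delta i}\av{\eta_i}\Big)^{1/2}.
\end{align*}
Since $\eta_i\leq h_i^2/q_i$, (i) also gives
$\sum_{i\leq N}\av{\eta_i}\leq C_N(D+|z(t)-\zb|^2)$. It remains to take
$L$ large.
\end{proof}

The following algebraic inequality separates the effect of a reaction
on the larger cluster from its effect on the smaller one.

\begin{lem}[\textit{\textbf{Povzner inequality for the free energy}}]
\label{lem:povzner}
Let $k=i+j$ and $\psi_j\leq\psi_i\leq\psi_k$. Then
\begin{multline*}
\T_{i,j}\leq-\psi_jD_{i,j}
+(\psi_k-\psi_i)\Big(a_{i,j}c_j\eta_i-b_{i,j}\eta_k+a_{i,j}(c_i-q_i)(c_j-q_j)\Big)\\
+(\psi_k-\psi_j)\,a_{i,j}c_i\eta_j .
\end{multline*}
\end{lem}

\begin{proof}
By detailed balance, $a_{i,j}q_iq_j=b_{i,j}q_k$. Both sides are zero if
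all concentrations vanish. Otherwise
\[
\T_{i,j}+\psi_jD_{i,j}=a_{i,j}q_iq_j\,(u_iu_j-u_k)
\big((\psi_k-\psi_j)\log u_k-(\psi_i-\psi_j)\log u_i\big).
\]
Put $Z:=u_j\varphi(u_i)-\varphi(u_k)+(u_i-1)(u_j-1)$. The function
$\varphi$ is convex with $\varphi'=\log$, and
$\varphi(uv)=v\varphi(u)+u\varphi(v)+(u-1)(v-1)$. Therefore
\[
(u_iu_j-u_k)\log u_k\leq\varphi(u_iu_j)-\varphi(u_k)=Z+u_i\varphi(u_j),
\]
and also
\begin{align*}
-(u_iu_j-u_k)\log u_i&=(u_k-u_i)\log u_i-(u_j-1)\,u_i\log u_i\\
&\leq\varphi(u_k)-\varphi(u_i)-(u_j-1)\big(\varphi(u_i)+u_i-1\big)=-Z .
\end{align*}
We multiply these inequalities by $\psi_k-\psi_j$ and $\psi_i-\psi_j$
respectively and add them. The right-hand side becomes
$(\psi_k-\psi_i)Z+(\psi_k-\psi_j)u_i\varphi(u_j)$, and multiplication
by $a_{i,j}q_iq_j$ gives the result.
\end{proof}

We come to the main estimate of the paper. Suppose that
$\varrho<\varrho_s$ and let
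\[
\nu:=\frac{(1-\gamma)(z_s-\zb)}{12A}.
\]
Given $\Phi\in C^2([1,\infty))$, $\kappa\geq0$ and numbers $w_j\geq1$,
we write
\begin{gather*}
y_i:=r_i+\nu t,\qquad\chi_i:=\Phi'(y_i),\qquad\psi_i:=\Phi(y_i)+\kappa U\chi_i,\\
V_i:=\sum_jjw_j(d_i+d_j)h_j,\qquad X(t):=\io\sum_i\psi_i\eta_i .
\end{gather*}

\begin{prp}[\textit{\textbf{Weighted free energy estimate}}]\label{prp:main}
Let $\varrho<\varrho_s$ and $\Lambda\geq1$. There are
$\theta\in(0,\delta/8]$ and $C_*>0$, independent of
$\Phi,\kappa,(w_j),t_0$ and $t_1$, with the following property. Suppose
that $w_j\leq e^{\theta j}$ for all $j$, and that:
\begin{enumerate}[(a)]
\item for $t\in[t_0,t_1]$ and $y\geq1+\nu t$,
\[
0<\Phi'(y)\leq\theta\,\Phi(y),\qquad
\big(1+\kappa\|U(t)\|_\infty\big)|\Phi''(y)|\leq\theta\,\Phi'(y);
\]
\item for $t\in[t_0,t_1]$ and $j\leq i$,
\[
\Phi(y_{i+j})-\Phi(y_i)\leq\Lambda w_j\,ji^{-\gamma}\chi_i,\qquad
\Phi(y_{i+j})-\Phi(y_j)\leq\Lambda w_j\,r_i\chi_i;
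\]
\item $X(t_0)<\infty$, and $\sum_ii(c_i+q_i)(\psi_i+\chi_iV_i)$ is
integrable on $(t_0,t_1)\times\Omega$.
\end{enumerate}
Then
\begin{multline}\label{eq:main}
X(t_1)\leq X(t_0)+C_*\int_{t_0}^{t_1}\chi_1H^2\,dt\\
+\int_{t_0}^{t_1}\!\!\io\sum_i\chi_i\eta_i
\Big(C_*V_i-\kappa\big(\Pi_i-\av{\Pi_i}\big)-\nu\Big).
\end{multline}
\end{prp}

\begin{proof}
The constants in the estimates below may depend on $\Lambda$. They do
not depend on $\Phi,\kappa,(w_j),t_0,t_1$, nor on $\theta$ once it is
small. By (a), for $l\geq i$,
\begin{equation}\label{eq:slow}
1-\theta\leq\frac{\psi_l-\psi_i}{\Phi(y_l)-\Phi(y_i)}\leq1+\theta\quad(l\neq i),
\qquad e^{-\theta(l-i)}\leq\frac{\chi_l}{\chi_i}\leq e^{\theta(l-i)} .
\end{equation}
In particular $\psi_i$ increases with $i$. It grows at most like
$e^{\theta i}$, so Lemma \ref{lem:balance} applies. For $j\leq i$ and
$k=i+j$, Lemma \ref{lem:povzner} gives
\begin{equation}\label{eq:split}
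\T_{i,j}\leq-\psi_1D_{i,j}+(\psi_k-\psi_i)(a_{i,j}q_j\eta_i-b_{i,j}\eta_k)+E_{i,j},
\end{equation}
where
\[
E_{i,j}:=(\psi_k-\psi_i)a_{i,j}h_j(\eta_i+h_i)+(\psi_k-\psi_j)a_{i,j}c_i\eta_j .
\]
We sum over the pairs $j\leq i$. A prime on a sum means that reactions
between two clusters of equal size carry a factor $1/2$.

\medskip\noindent\emph{Step 1: the linear term.}
The middle terms in \eqref{eq:split} add up to $\sum_i\ell_i\eta_i$,
with
\[
\ell_i:=\sideset{}{'}\sum_{j\leq i}a_{i,j}q_j(\psi_{i+j}-\psi_i)
-\sideset{}{'}\sum_{j\leq i/2}b_{i-j,j}(\psi_i-\psi_{i-j}).
\]
By concavity, $r_{i+j}-r_i\leq(1-\gamma)ji^{-\gamma}\leq r_i-r_{i-j}$.
With \eqref{eq:slow} this yields
\[
\frac{\ell_i}{\chi_i}\leq(1-\gamma)\,i^{-\gamma}
\Big(\sideset{}{'}\sum_{j\leq i}ja_{i,j}q_je^{3\theta j}
-\sideset{}{'}\sum_{j\leq i/2}jb_{i-j,j}e^{-3\theta j}\Big).
\]
The $j$-th term of the first sum contributes at most
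$Cje^{-3\delta j}$. So the contribution of the whole first sum is
bounded, and that of the terms $j>j_0$ is at most $\nu$ for a suitable
$j_0$. Now use \eqref{eq:ratio} and $q_j<Q_jz_s^j$. If $\theta$ is
small and $i$ is larger than some $N_0>2j_0$, the two terms with index
$j$ have a non-positive sum for each $2\leq j\leq j_0$, and the two
terms with $j=1$ contribute at most
\[
-(1-\gamma)\,i^{-\gamma}a_{i,1}\,\frac{z_s-\zb}2\leq-6\nu .
\]
We conclude that
\begin{equation}\label{eq:linear}
\ell_i\leq\chi_i\big(-5\nu+C\one_{i\leq N_0}\big).
\end{equation}

\medskip\noindent\emph{Step 2: the nonlinear term.}
By (b), \eqref{eq:elem} and \eqref{eq:slow},
\[
E_{i,j}\leq C\chi_iw_j(d_i+d_j)\big(jh_j(\eta_i+h_i)+ic_i\eta_j\big).
\]
By Lemma \ref{lem:compare}, the last bracket is at most
\[
Cjh_j\eta_i+Ce^{-\delta i}\big(jh_j\sqrt{\eta_i}+\eta_j\big)
\leq Cjh_j\eta_i+Ci^Me^{-\delta i}(\eta_i+\eta_j).
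\]
Since $w_j\leq e^{\theta i}$, $\chi_i\leq e^{\theta i}\chi_j$ and
$\theta\leq\delta/8$, we get
\[
E_{i,j}\leq C\chi_i\eta_i\,jw_j(d_i+d_j)h_j+Ce^{-\delta i/2}(\chi_i\eta_i+\chi_j\eta_j).
\]
Hence, for some $N_1\geq N_0$,
\begin{equation}\label{eq:nonlinear}
\sum_{j\leq i}E_{i,j}\leq C\sum_i\chi_i\eta_i\big(V_i+e^{-\delta i/4}\big)
\leq\sum_i\chi_i\eta_i\big(CV_i+\nu+C\one_{i\leq N_1}\big),
\end{equation}
where the first sum runs over all pairs $j\leq i$.

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{eq:key},
\[
(\partial_t+d_i\Delta)\psi_i=\nu\big(\chi_i+\kappa U\Phi''(y_i)\big)
-\kappa\chi_i\big(\Pi_i-\av{\Pi_i}\big),
\]
and the first term lies between $0$ and $2\nu\chi_i$. We insert
\eqref{eq:split} in Lemma \ref{lem:balance} and let $N\to\infty$. To
justify the limit, note that $\sum_i\chi_i\eta_i(1+V_i)$ is integrable
by (c), and that $|\Pi_i-\av{\Pi_i}|\leq V_i+C$. This dominates the
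terms containing $(\partial_t+d_i\Delta)\psi_i$ and the non-negative
terms in \eqref{eq:split}. The other terms converge monotonically.
Using \eqref{eq:linear}, \eqref{eq:nonlinear} and
$\psi_1\geq\chi_1/\theta$, we obtain
\begin{multline*}
X(t_1)+\frac1\theta\int_{t_0}^{t_1}\chi_1D\,dt\\
\leq X(t_0)+\int_{t_0}^{t_1}\!\!\io\sum_i\chi_i\eta_i
\Big(CV_i-\kappa\big(\Pi_i-\av{\Pi_i}\big)-2\nu+C\one_{i\leq N_1}\Big).
\end{multline*}
Finally, $e^{-\delta i}\chi_1\leq\chi_i\leq e^{\delta i}\chi_1$, so
Lemma \ref{lem:coercive}(ii) provides a constant $C'$ such that
\[
C\sum_{i\leq N_1}\chi_i\av{\eta_i}\leq C'\chi_1(D+H^2)+\nu\sum_i\chi_i\av{\eta_i}.
\]
We require in addition that $\theta\leq1/C'$, and \eqref{eq:main}
follows.
\end{proof}

\section{On the phase transition}
\label{sec:phase}

We first show that the solution converges to some equilibrium. This
part follows the classical argument of \cite{BCP86}; see \cite{LW98}
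for the Becker-D\"oring model with diffusion. We add to it a lower
bound which is uniform in space.

\begin{lem}\label{lem:limit}
There is $z\in[0,z_s]$ with $\sum_iiQ_iz^i\leq\varrho$ such that
$c_i(t)\to Q_iz^i$ in $L^1(\Omega)$ for every $i$, as $t\to\infty$. If
$z<z_s$, then
\begin{equation}\label{eq:lower}
\lim_{t\to\infty}\sum_ii\,\big\|(Q_iz^i-c_i(t))_+\big\|_\infty=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $t_l\to\infty$. Since $D$ is integrable, there are $t_l'\leq t_l$
such that $t_l-t_l'\to0$, $D(t_l')\to0$, and Lemma \ref{lem:coercive}(i)
holds at $t_l'$. Along a subsequence $z(t_l')$ converges to some $z$,
and then $c_i(t_l')\to Q_iz^i$ in $L^1$ for all $i$. As
$\|R_i\|_1\leq C_i$, Duhamel's formula gives the same limit for
$c_i(t_l)$. By Fatou's lemma $\sum_iiQ_iz^i\leq\varrho$, and so
$z\leq z_s$.

To see that $z$ does not depend on the sequence, consider
\[
\io\sum_ic_i\Big(\log\frac{c_i}{Q_iz_s^i}-1\Big)
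=H(t)-\sum_iq_i+\varrho\log\frac\zeta{z_s},
\]
which has a limit as $t\to\infty$ by Corollary \ref{cor:H}. We have
$\log(Q_iz_s^i)=o(i)$, and $c_i|\log c_i|\leq Cc_i\log(1+i)+i^{-2}$ by
Lemma \ref{lem:Linfty}. So the tails of the series on the left are
small in $L^1$, uniformly in time, and the limit equals
$\sum_iQ_iz^i(i\log(z/z_s)-1)$. Each term of this sum is strictly
decreasing in $z\in[0,z_s]$. Hence $z$ is unique.

Suppose now that $z<z_s$. If $i\leq J$, then on the set
$\{c_i<Q_iz^i\}$
\[
R_i\geq-C_i+\sum_{k>i}\big(b_{k-i,i}-a_{k,i}Q_iz^i\big)c_k .
\]
By \eqref{eq:ratio} only finitely many terms of the sum are negative,
so $R_i$ is bounded from below on this set. The same holds if $i>J$,
since the loss part of $R_i$ is then a finite sum. We apply
\eqref{eq:smooth2} to $(Q_iz^i-c_i)_+$, and let first $t\to\infty$ and
then $\tau\to0$. This shows that each term in \eqref{eq:lower} tends to
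zero. These terms are dominated by $iQ_iz^i$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The conservation of mass is part of Lemma \ref{lem:potential}. Let $z$
be given by Lemma \ref{lem:limit}. It is enough to prove that
\begin{equation}\label{eq:claim}
z<z_s\quad\Longrightarrow\quad\sum_iiQ_iz^i=\varrho .
\end{equation}
Indeed, together with $\sum_iiQ_iz^i\leq\varrho$ this gives $z=z_s$ if
$\varrho>\varrho_s$, and $z=\zb$ if $\varrho\leq\varrho_s$. In the
second case the limit has mass $\varrho$, and (i) follows from
Scheff\'e's lemma.

Let then $z<\omega<z_s$ and $E:=\{(t,x):c_1\leq\omega\}$. For
$f\geq0$ we write
\[
\M[f]:=\limsup_{T\to\infty}\frac1T\int_0^T\av{f}\,dt .
\]

\medskip\noindent\emph{Step 1: large clusters carry no mass in $E$.}
Choose $\vartheta\in(0,1)$ with $\vartheta^2>\omega/z_s$, and put
$s_i:=b_{i-1,1}c_i$. By \eqref{eq:ratio} and \eqref{eq:a} there is
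$i_0\geq2$ such that, on $E$ and for $i\geq i_0$,
\[
a_{i,1}c_1c_i\leq\vartheta^2s_i,\qquad ic_i\leq Cr_is_i .
\]
Since $D_{i,1}\geq(\sqrt{s_{i+1}}-\sqrt{a_{i,1}c_1c_i})^2$, we get
\[
s_{i+1}\leq\big(\vartheta\sqrt{s_i}+\sqrt{D_{i,1}}\big)^2
\leq\vartheta s_i+\frac{D_{i,1}}{1-\vartheta}.
\]
As $s_{i_0}$ is bounded, it follows that
$s_i\leq C\vartheta^i+C\sum_{l<i}\vartheta^{i-l}D_{l,1}$. So, on $E$,
for $N\geq i_0$ and $L>0$,
\[
\sum_{i>N,\ r_i\leq L}ic_i\leq\varepsilon_N+CL\sum_lD_{l,1},
\qquad\varepsilon_N:=C\sum_{i>N}i\vartheta^i .
\]
Take $L=KT$, with $K>0$ fixed and $T\geq1$. We use this bound for
$\sqrt T\leq t\leq T$, and Lemma \ref{lem:short-time}(i) for the sizes
with $r_i>L$. This gives
\begin{multline*}
\frac1T\int_0^T\!\!\io\one_E\sum_{i>N}ic_i
\leq\frac\varrho{\sqrt T}+\varepsilon_N+CK\int_{\sqrt T}^\infty D\,dt\\
+\io\sum_ii\min\Big\{\frac{r_i}{KT},1\Big\}c_i^0+\frac{C(1+T)}{KT}.
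\end{multline*}
Letting $T\to\infty$ and then $K\to\infty$,
\begin{equation}\label{eq:step1}
\M\Big[\one_E\sum_{i>N}ic_i\Big]\leq\varepsilon_N,
\qquad\text{and }\varepsilon_N\to0\text{ as }N\to\infty .
\end{equation}

\medskip\noindent\emph{Step 2: an upper bound for $\M[\rho P]$.}
Put $P_\infty:=\sum_iid_iQ_iz^i$. Since $c_1\to z<\omega$ in $L^1$, we
have $\M[\one_{E^c}]=0$. Also $P^2\leq A\rho P$, so \eqref{eq:duality}
and the Cauchy-Schwarz inequality give $\M[\one_{E^c}P]=0$. Now
\[
P\leq\sum_{i\leq N}id_ic_i+A\one_E\sum_{i>N}ic_i+\one_{E^c}P ,
\]
and \eqref{eq:step1} shows that $\M[P]\leq P_\infty$. By the first
inequality in \eqref{eq:duality},
\begin{equation}\label{eq:step2}
\M[\rho P]\leq\varrho P_\infty .
\end{equation}

\medskip\noindent\emph{Step 3: there is no mass outside $E$.}
By \eqref{eq:lower},
\[
P\geq P_\infty+d_1(\omega-z)\one_{E^c}-o(1)
\]
as $t\to\infty$, uniformly in $x$. Multiplying by $\rho$ and averaging,
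\[
\M[\rho P]\geq\varrho P_\infty+d_1(\omega-z)\,\M[\one_{E^c}\rho].
\]
In view of \eqref{eq:step2}, $\M[\one_{E^c}\rho]=0$. Together with
\eqref{eq:step1} this gives
\[
\varrho=\M[\rho]\leq\sum_{i\leq N}iQ_iz^i+\varepsilon_N .
\]
Letting $N\to\infty$ we obtain \eqref{eq:claim}.
\end{proof}

\section{On the propagation of moments and the rate of convergence}
\label{sec:moments}

In this section $\varrho<\varrho_s$ and $q_i=\Q_i$. By Theorem
\ref{thm:phase} and Lemma \ref{lem:compare}, $H(t)\to0$ as
$t\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $p:=(k-1)/(1-\gamma)$, so that $ir_i^p=i^k$. We apply Proposition
\ref{prp:main} with
\[
\Phi(y)=y^p,\qquad w_j=1,\qquad\Lambda=2^p\max\{1,1/p\},\qquad\kappa=C_* .
\]
By Theorem \ref{thm:phase} and \eqref{eq:lower}, the bounded function
\[
\varepsilon(t):=2A\sum_jj\Big(2\|(q_j-c_j(t))_+\|_\infty+\|h_j(t)\|_1\Big)
\]
tends to zero. Writing
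$c_j-\av{c_j}=h_j-2(q_j-c_j)_++(q_j-\av{c_j})$, we see that
\begin{equation}\label{eq:compensate}
\Pi_i-\av{\Pi_i}\geq V_i-\varepsilon(t),\qquad
\partial_tU=\av P-P\leq\varepsilon(t).
\end{equation}
In particular $\|U(t)\|_\infty=o(t)$. Since $\Phi'/\Phi=p/y$ and
$\Phi''/\Phi'=(p-1)/y$, there is $T\geq1$ such that (a) holds and
$C_*\varepsilon(t)\leq\nu$ for all $t\geq T$. Condition (b) follows
from \eqref{eq:elem}, from $y_i\leq y_{i+j}\leq2y_i$, and from
\[
y^p-\tilde y^{\,p}\leq\max\{p,1\}\,(y-\tilde y)\,y^{p-1},\qquad0<\tilde y\leq y .
\]
Since $V_i\leq\Pi_i+C$, Lemma \ref{lem:short-time}(ii) gives (c), and
it also shows that $X$ is locally bounded.

By \eqref{eq:compensate} and the choice of $\kappa$, the last integral
in \eqref{eq:main} is non-positive for $t_0\geq T$. Moreover
$\chi_1H\leq pX/(\nu t)$. Therefore
\begin{equation}\label{eq:gronwall}
X(t)\leq X(T)+C\int_T^t\frac{H(s)}s\,X(s)\,ds,\qquad t\geq T .
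\end{equation}
As $H\to0$, Gronwall's lemma gives $X(t)\leq Ct^{p/2}$. But
$X(t)\geq(\nu t)^pH(t)$, so $H(t)\leq Ct^{-p/2}$. Thus $H(s)/s$ is
integrable on $[T,\infty)$, and a second use of \eqref{eq:gronwall}
shows that
\[
\io\sum_i(r_i+\nu t)^p\eta_i\leq X(t)\leq C\qquad\text{for all }t\geq T .
\]
This gives $H(t)\leq Ct^{-p}$. By the third inequality of Lemma
\ref{lem:compare} it also gives $\io\sum_ii^kc_i(t)\leq C$. On $[0,T]$
we use Lemma \ref{lem:short-time}(ii) and the boundedness of $H$.
\end{proof}

\begin{rem}\label{rem:optimal}
The exponent $p=(k-1)/(1-\gamma)$ is optimal. Let $l>p'>p$ and
$c_i^0=\varepsilon i^{-2-p'(1-\gamma)}$, with $\varepsilon$ so small
that $\varrho<\varrho_s$. The moment of order $k$ is finite. Take
$g_i=\min\{r_i/L,1\}^l$ in \eqref{eq:weak}, with $L\geq1$, and let
$Y:=\io\sum_iig_ic_i$. For $j\leq i$ we have
\[
0\leq\Gamma_{i,j}\leq\frac{2l}L\,jr_i\,g_{i+j}^{1-1/l}.
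\]
By \eqref{eq:b} and H\"older's inequality, $Y'\geq-CL^{-1}Y^{1-1/l}$.
Hence $Y(t)^{1/l}\geq Y(0)^{1/l}-Ct/L$. Since $Y(0)\geq L^{-p'}/C$, we
still have $Y(t)\geq L^{-p'}/C$ at the time $t=L^{1-p'/l}/C'$, if $C'$
is a large constant. On the other hand, $Y\leq CH+CL^{-l}$ by Lemma
\ref{lem:compare}. It follows that
\[
H(t)\geq C^{-1}t^{-p'/(1-p'/l)}
\]
for all large $t$, and the exponent $p'/(1-p'/l)$ can be taken
arbitrarily close to $p$.
\end{rem}

For stretched exponential weights we cannot take $w_j=1$, and $V_i$ is
no longer compensated by the potential. We show instead that it is
small in $L^\infty$, by a continuity argument.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
\emph{Step 1: uniform convergence.}
Theorem \ref{thm:moments} applies for every $k$. Hence $H$ is
integrable on $(0,\infty)$, and $\sup_t\|c_i(t)\|_1$ decays faster than
any power of $i$. By interpolation with Lemma \ref{lem:Linfty} the same
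holds for $\sup_t\|c_i(t)\|_{2n}$. It then holds for
$\sup_t\|R_i^+(t)\|_n$ by \eqref{eq:gain}, and for
$\sup_t\|c_i(t)\|_\infty$ by \eqref{eq:smooth1}. In particular
$|R_i|\leq C$, uniformly in $i$.

By Lemma \ref{lem:compare}, $\|h_i\|_1\leq C\sqrt H$. We use
\eqref{eq:smooth2} with both signs and optimise in $\tau$. As $H$ is
non-increasing and bounded, we get
\begin{equation}\label{eq:sup}
\|h_i(t)\|_\infty\leq Ci^{mn/2}H(t-1)^{1/(n+2)},\qquad t\geq1 .
\end{equation}
Thus $S_0(t):=\sum_jj\|h_j(t)\|_\infty$ is bounded, and it tends to
zero by dominated convergence.

\medskip\noindent\emph{Step 2: the weights.}
Define $p$ by $p(1-\gamma)=n(m+2)+3$, and let $\theta$ and $C_*$ be
given by Proposition \ref{prp:main} for $\Lambda=2^p$. Put
$\vartheta:=\mu/(1-\gamma)\leq1$. For $l\in\N$ and
$0<\lambda\leq\frac12\min\{\alpha,\theta\}$, let
\[
w(y):=\Big(1+\frac\lambda l\big((1+y)^\vartheta-1\big)\Big)^l,\qquad w_j:=w(r_j).
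\]
The function $w$ grows polynomially, and
\[
w(y+\tilde y)\leq w(y)w(\tilde y),\qquad0\leq w'\leq\lambda w,\qquad
1\leq w_j\leq e^{\lambda j^\mu}.
\]
We take $\kappa=0$ and
\[
g(y):=\Big(y+\frac{2p}\theta\Big)^pw(y),\qquad
\Phi(y):=\frac{g(0)}\theta+\int_0^yg .
\]
Then $0\leq g'\leq\theta g$, and consequently $g\leq\theta\Phi$. This
is (a). For $j\leq i$ we have $y_{i+j}\leq y_i+r_j\leq2y_i$, so that
$g(y_{i+j})\leq2^pw_jg(y_i)$. With \eqref{eq:elem} this gives (b).
Condition (c) holds by Step 1. The hypothesis on $\bm c^0$ and Lemma
\ref{lem:compare} give $X(0)\leq C$. Here and in Step 3, the constants
$C$ do not depend on $l$, on $\lambda$, or on the time $t_*$ introduced
below.

\medskip\noindent\emph{Step 3: a continuity argument.}
Let
\[
S(t):=\sum_jj(w_j-1)\Big(q_j+\sup_{s\leq t}\|c_j(s)\|_\infty\Big),
\qquad\varepsilon_0:=\frac\nu{4AC_*}.
\]
By Step 1 the series converges uniformly in $t$, and
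$\|c_j(t')\|_\infty\leq\|c_j(t)\|_\infty+C(t'-t)$ for $t'\geq t$. So
$S$ is continuous and non-decreasing. Also $V_i\leq2A(S_0+S)$. Fix $T$
such that $S_0\leq\varepsilon_0$ on $[T,\infty)$.

Suppose that $S(t_*)\leq\varepsilon_0$. For $t\leq t_*$ we then have
$C_*V_i-\nu\leq C\one_{t\leq T}$. Since $\chi_i\leq\psi_i$ and
$\chi_1H\leq X$, \eqref{eq:main} gives
\[
X(t)\leq X(0)+C\int_0^t\big(H(s)+\one_{s\leq T}\big)X(s)\,ds .
\]
Hence $X\leq C$ on $[0,t_*]$. Put $f_i:=w_ic_i$. We have
$\psi_i\geq g(y_i)\geq\max\{r_i^pw_i,\,w(\nu t)\}$. So, by Lemma
\ref{lem:compare},
\begin{equation}\label{eq:boot}
w(\nu t)H(t)\leq C,\qquad\|f_i(t)\|_1\leq Ci^{-n(m+2)-3}
\qquad\text{for }t\leq t_* .
\end{equation}
On the same interval $\sum_j\|f_j\|_\infty\leq S+\sum_j\|c_j\|_\infty\leq C$.
As $w_i\leq w_jw_{i-j}$ and $w$ is increasing, \eqref{eq:gain} gives
\[
w_iR_i^+\leq Ci\sum_{j\leq i/2}f_jf_{i-j}+C\sum_{k>i}kf_k .
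\]
Multiply \eqref{eq:smooth1} by $w_i$. We see that a bound
$\|f_i\|_\sigma\leq Ci^{-\beta}$ on $[0,t_*]$ for all $i$, with
$\beta\geq3$, implies $\|f_i\|_{\sigma'}\leq Ci^{m+2-\beta}$ there.
Starting from \eqref{eq:boot}, after $n$ steps we obtain
\begin{equation}\label{eq:boot2}
\|f_i(t)\|_\infty\leq Ci^{-3}\qquad\text{for }t\leq t_* .
\end{equation}
Since $w_j-1\leq(1-e^{-\lambda j^\mu})w_j$, it follows that
\[
S(t_*)\leq C\sum_jj^{-2}\big(1-e^{-\lambda j^\mu}\big).
\]
The same bound holds for $S(0)$, directly from the hypothesis on
$\bm c^0$. We now fix $\lambda$, independently of $l$, so small that
the right-hand side is at most $\varepsilon_0/2$. By continuity $S$
never reaches $\varepsilon_0$, so \eqref{eq:boot} and \eqref{eq:boot2}
hold for all times.

\medskip\noindent\emph{Step 4: conclusion.}
Letting $l\to\infty$ in \eqref{eq:boot} and \eqref{eq:boot2} we find
\[
H(t)\leq Ce^{-\lambda(\nu t)^\vartheta},\qquad
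\|h_i(t)\|_\infty\leq Ce^{-\lambda i^\mu}\qquad\text{for all }t\geq0 .
\]
The second bound proves the theorem for $t\leq1$. For $t\geq1$ we take
its geometric mean with \eqref{eq:sup} and use the first bound. This
gives the result, with a smaller value of $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB79} M. Aizenman and T. A. Bak.
Convergence to equilibrium in a system of reacting polymers.
\emph{Comm. Math. Phys.} 65 (1979), 203--230.

\bibitem{BC88} J. M. Ball and J. Carr.
Asymptotic behaviour of solutions to the Becker-D\"oring equations for
arbitrary initial data.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 109--116.

\bibitem{BCP86} J. M. Ball, J. Carr and O. Penrose.
The Becker-D\"oring cluster equations: basic properties and asymptotic
behaviour of solutions.
\emph{Comm. Math. Phys.} 104 (1986), 657--692.

\bibitem{BT26} A. Bhattacharya and S. Throm.
Convergence to equilibrium for a class of coagulation-fragmentation
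equations without detailed balance. arXiv:2602.10059, 2026.

\bibitem{Bou26} H. Bouton.
Absence of gelation and regularity for
coagulation-fragmentation-diffusion equations with critical coagulation
rate in low dimension. arXiv:2609.22399, 2026.

\bibitem{Can07} J. A. Ca\~nizo.
Convergence to equilibrium for the discrete coagulation-fragmentation
equations with detailed balance.
\emph{J. Stat. Phys.} 129 (2007), 1--26.

\bibitem{CDF10} J. A. Ca\~nizo, L. Desvillettes and K. Fellner.
Regularity and mass conservation for discrete coagulation-fragmentation
equations with diffusion.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 639--654.

\bibitem{CEL17} J. A. Ca\~nizo, A. Einav and B. Lods.
Trend to equilibrium for the Becker-D\"oring equations: an analogue of
Cercignani's conjecture.
\emph{Anal. PDE} 10 (2017), 1663--1708.

\bibitem{CEL19} J. A. Ca\~nizo, A. Einav and B. Lods.
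Uniform moment propagation for the Becker-D\"oring equations.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 995--1015.

\bibitem{CL13} J. A. Ca\~nizo and B. Lods.
Exponential convergence to equilibrium for subcritical solutions of the
Becker-D\"oring equations.
\emph{J. Differential Equations} 255 (2013), 905--950.

\bibitem{CdC94} J. Carr and F. P. da Costa.
Asymptotic behavior of solutions to the coagulation-fragmentation
equations. II. Weak fragmentation.
\emph{J. Stat. Phys.} 77 (1994), 89--123.

\bibitem{CaDF08} J. A. Carrillo, L. Desvillettes and K. Fellner.
Exponential decay towards equilibrium for the inhomogeneous
Aizenman-Bak model.
\emph{Comm. Math. Phys.} 278 (2008), 433--451.

\bibitem{CP98} J.-F. Collet and F. Poupaud.
Asymptotic behaviour of solutions to the diffusive
fragmentation-coagulation system.
\emph{Phys. D} 114 (1998), 123--146.

\bibitem{FM04} N. Fournier and S. Mischler.
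Exponential trend to equilibrium for discrete coagulation equations
with strong fragmentation and without a balance condition.
\emph{Proc. R. Soc. Lond. Ser. A} 460 (2004), 2477--2486.

\bibitem{HR07} A. Hammond and F. Rezakhanlou.
Moment bounds for the Smoluchowski equation and their consequences.
\emph{Comm. Math. Phys.} 276 (2007), 645--670.

\bibitem{JN03} P.-E. Jabin and B. Niethammer.
On the rate of convergence to equilibrium in the Becker-D\"oring
equations.
\emph{J. Differential Equations} 191 (2003), 518--543.

\bibitem{LM02b} Ph. Lauren\c cot and S. Mischler.
The continuous coagulation-fragmentation equations with diffusion.
\emph{Arch. Ration. Mech. Anal.} 162 (2002), 45--99.

\bibitem{LM02a} Ph. Lauren\c cot and S. Mischler.
Global existence for the discrete diffusive coagulation-fragmentation
equations in $L^1$.
\emph{Rev. Mat. Iberoamericana} 18 (2002), 731--745.

\bibitem{LW98} Ph. Lauren\c cot and D. Wrzosek.
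The Becker-D\"oring model with diffusion. II. The long time behaviour.
\emph{J. Differential Equations} 148 (1998), 268--291.

\bibitem{MP16} R. W. Murray and R. L. Pego.
Algebraic decay to equilibrium for the Becker-D\"oring equations.
\emph{SIAM J. Math. Anal.} 48 (2016), 2819--2842.

\bibitem{PS97} M. Pierre and D. Schmitt.
Blowup in reaction-diffusion systems with dissipation of mass.
\emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{Rez10} F. Rezakhanlou.
Moment bounds for the solutions of the Smoluchowski equation with
coagulation and fragmentation.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 140 (2010), 1041--1059.

\bibitem{Wrz97} D. Wrzosek.
Existence of solutions for the discrete coagulation-fragmentation model
with diffusion.
\emph{Topol. Methods Nonlinear Anal.} 9 (1997), 279--296.

\end{thebibliography}

\end{document}
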